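\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Fq{{\mathbb F}_q}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title[Minimum Distance of Flag Codes]{The Minimum Distance of Codes from Two-Step and Three-Step Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear codes given by the $\Fq$-rational points of a variety of partial flags in its Pl\"ucker--Segre embedding. Their minimum distance was found by Nogin for Grassmannians and, in 2003, by Rodier for point-hyperplane flags. We determine it for all two-step flag varieties over all finite fields. We also classify and count the minimum weight codewords of these codes and show that they generate the code. For flags with any number of steps and $q$ sufficiently large, we prove that every minimum weight codeword is a product of decomposable forms. This leads to an exact formula for the minimum distance in the three-step case, again for large $q$. In geometric terms, these results give the largest number of rational points on a hyperplane section of the flag variety.
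\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power and $V$ an $m$-dimensional vector space over $\Fq$. Given integers $0<a_1<\dots<a_r<m$, a \emph{flag of type} $\alpha=(a_1,\dots,a_r)$ is a chain $L_1\subset\dots\subset L_r$ of subspaces of $V$ with $\dim L_j=a_j$. The Pl\"ucker and Segre maps embed the set of these flags in the projective space of $\bigwedge^{a_1}V\otimes\dots\otimes\bigwedge^{a_r}V$. Evaluating linear forms at the flags gives a linear code $C(\alpha;m)$, which we call a \emph{flag code}. (The same name is used for a different object in network coding.) With $a_0:=0$, put
\begin{equation}\label{eq:delta}
\delta:=\sum_{j=1}^r(a_j-a_{j-1})(m-a_j)\quad\text{and}\quad \pi_k:=\prod_{i=1}^k(1-q^{-i})\quad\text{for } k\ge0 .
\end{equation}
Then $\delta$ is the dimension of the flag variety, and the length of $C(\alpha;m)$ is
\begin{equation}\label{eq:length}
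n_\alpha=\frac{q^\delta\,\pi_m}{\pi_{a_1}\pi_{a_2-a_1}\cdots\pi_{a_r-a_{r-1}}\pi_{m-a_r}} .
\end{equation}

For $r=1$ these are the Grassmann codes. Nogin \cite{N} proved that their minimum distance is $q^\delta$ and that it is attained exactly by the decomposable forms. His theorem has been fully extended to Schubert varieties in Grassmannians. The minimum distance was found by Xiang \cite{X}, and Ghorpade and Singh \cite{GS} gave a coordinate-free proof together with a conjectural description of the minimum weight codewords. That conjecture was recently proved for large $q$ in \cite{DDJ} and for all $q$ in \cite{KS}.

Much less is known for $r\ge2$. Rodier \cite{R} introduced these codes and showed that
\begin{equation}\label{eq:rodier}
d\big(C(1,m-1;m)\big)=q^{2m-3}-q^{m-2}.
\end{equation}
In this case a codeword is given by a square matrix, and its weight is determined by the number of eigenvectors. Cardinali and Giuzzi \cite{CG} have studied the same code in detail, including its words of small weight. Note that \eqref{eq:rodier} is less than $q^\delta$, so the union of the Schubert divisors is no longer the largest hyperplane section. Hana \cite{H} considered other types and obtained upper bounds; see also the survey \cite{Li}. As far as we know, \eqref{eq:rodier} has remained the only case with $r\ge2$ in which the minimum distance is known for general $q$.

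In this paper we settle the problem for all two-step flags. We prove that for every $q$ and all $0<a<b<m$,
\begin{equation}\label{eq:main}
d\big(C(a,b;m)\big)=q^{\delta}\prod_{i=b-a+1}^{\min(b,\,m-a)}\big(1-q^{-i}\big).
\end{equation}
The upper bound here is an easy count, for which we claim no novelty; the content is the lower bound. We show that the minimum weight codewords are precisely the products of two decomposable forms in general position, we count them, and we show that they generate the code. For arbitrary $r$, and $q$ large in terms of $m$, we prove that every minimum weight codeword is a product of $r$ decomposable forms. For $r=3$ we then find the best such product, and hence the minimum distance for large $q$. Some restriction on $q$ is necessary there, since the formula can fail for $q=2$. We do not obtain an exact formula for $r\ge4$, nor for $r=3$ and small $q$.

The method comes from the proof of the minimum distance formula for Schubert codes in \cite[\S3]{GS}, which in turn builds on \cite{X}. One contracts a codeword with a vector $x$, bounds the set $E$ of those $x$ for which the contraction is zero, and uses induction. In \cite{GS} the set $E$ is a subspace, and what matters is its codimension. For two-step flags $E$ is an intersection of quadrics. Our main step is to show that $E$ is nevertheless no larger than the union of two general subspaces of codimensions $a$ and $b$. For this we project $E$ from the smaller member of a flag in the support, and control the fibres using the linearity of $E$ in the one-step case.

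The results can also be read geometrically. In the projective space spanned by the rational flags, a hyperplane contains at most $n_\alpha-d(C(\alpha;m))$ of them. For two-step flags $A\subset B$, the sections attaining this bound are exactly the sets
$$
\{(A,B): A\cap W\ne0\ \text{ or }\ B\cap W'\ne0\},
$$
where $W$ and $W'$ have codimensions $a$ and $b$, and $W\cap W'$ is as small as possible.

\section{Preliminaries}

Here we set up notation and record some standard facts. The space $V$ is fixed throughout. We write $\wt(c)$ for the Hamming weight of a codeword $c$, $d(C)$ for the minimum distance of a code $C$, and $\qb{n}{k}$ for the number of $k$-dimensional subspaces of $\Fq^n$. We often use the fact that a vector space is never the union of two proper subspaces. In particular, it is spanned by the complement of any proper subspace.

\subsection{Flag Codes}
A \emph{form of type} $\alpha$ is a multilinear map
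$$
f:\textstyle\bigwedge^{a_1}V\times\dots\times\bigwedge^{a_r}V\to\Fq .
$$
Fix a generator of $\bigwedge^{\dim L}L$ for each subspace $L$ of $V$, and write $f(L_1,\dots,L_r)$ for the value of $f$ at these generators. The values at all flags of type $\alpha$ make up the codeword $c_f$, and $C(\alpha;m)$ is the set of all $c_f$. For $x_1,\dots,x_{a_r}\in V$, put
$$
f[x_1,\dots,x_{a_r}]:=f(x_1\wedge\dots\wedge x_{a_1},\ \dots,\ x_1\wedge\dots\wedge x_{a_r}).
$$
Let $\rho(f)$ be the proportion of tuples in $V^{a_r}$ at which this is nonzero. Such a tuple is linearly independent and so determines a flag. Each flag comes from $\prod_j q^{a_j(a_j-a_{j-1})}\pi_{a_j-a_{j-1}}$ tuples. Hence
\begin{equation}\label{eq:wt}
\wt(c_f)=\frac{q^\delta\,\rho(f)}{\pi_{a_1}\pi_{a_2-a_1}\cdots\pi_{a_r-a_{r-1}}} .
\end{equation}

If $W$ is a subspace of codimension $\ell$, we denote by $g_W$ the form of type $(\ell)$ obtained from a nonzero determinant function on $V/W$. It is unique up to a nonzero scalar, and $g_W(L)\ne0$ if and only if $V=L\oplus W$. Such forms are called \emph{decomposable}. If $g_j$ has type $(a_j)$ for each $j$, then the product $g_1\otimes\dots\otimes g_r$ is a form of type $\alpha$.

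\begin{definition}
Let $0<a<b<m$. A \emph{transversal product} is a form $g_W\otimes g_{W'}$ of type $(a,b)$ such that $W+W'=V$ or $W\cap W'=0$.
\end{definition}

If $a+b\le m$, this condition just says that $W+W'=V$.

The isomorphisms $\bigwedge^kV\simeq\bigwedge^{m-k}V^*$ carry the Pl\"ucker point of $L$ to that of its annihilator $L^\perp$. So $C(a,b;m)$ is monomially equivalent to $C(m-b,m-a;m)$. This equivalence takes $g_W\otimes g_{W'}$ to $g_{W'^\perp}\otimes g_{W^\perp}$, and hence preserves transversal products. We refer to it as \emph{duality}. It allows us to assume that $a+b\le m$.

\subsection{Contractions}
For a form $f$ of type $\alpha$ and $x\in V$, define
$$
f_x(P_1,\dots,P_r):=f(x\wedge P_1,\dots,x\wedge P_r).
$$
This is a form of type $(a_1-1,\dots,a_r-1)$ on the same space $V$. If $a_1=1$, we set $P_1=1$ and omit the first entry of the type. Put
$$
E(f):=\{x\in V: f[x,x_2,\dots,x_{a_r}]=0\text{ for all }x_2,\dots,x_{a_r}\in V\}.
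$$
A nonzero vector $x$ lies in $E(f)$ if and only if $f$ vanishes at all flags with $x\in L_1$. Clearly,
\begin{equation}\label{eq:rec}
\rho(f)=q^{-m}\sum_{x\in V\setminus E(f)}\rho(f_x).
\end{equation}
The following lemma is the Grassmannian case of the argument in \cite{GS,X}, and the bound on $\rho(g)$ is Nogin's \cite{N}.

\begin{lemma}\label{lem:one}
Let $g$ be a nonzero linear form on $\bigwedge^\ell V$, where $1\le\ell\le m$. Then $E(g)$ is a subspace of codimension at least $\ell$, with equality if and only if $g$ is decomposable. Moreover, $\rho(g)\ge\pi_\ell$.
\end{lemma}

\begin{proof}
The set $E(g)$ is the kernel of the linear map $x\mapsto g_x$. It meets any $L$ with $g(L)\ne0$ only in $0$, so its codimension is at least $\ell$. The equality case follows because $g$ factors through $\bigwedge^\ell(V/E(g))$ and $E(g_W)=W$. Finally, \eqref{eq:rec} and induction on $\ell$ give $\rho(g)\ge(1-q^{-\ell})\pi_{\ell-1}=\pi_\ell$.
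\end{proof}

\subsection{Quadratic Forms}
A nonzero quadratic form on $\Fq^n$ is equivalent to a nondegenerate form in $k\le n$ variables. It has $q^{n-1}$ zeros if $k$ is odd, and $q^{n-1}\pm(q-1)q^{n-1-k/2}$ zeros if $k$ is even, the sign being $+$ for the hyperbolic form \cite[\S6.2]{LN}. This gives the first of the two facts below.
\begin{enumerate}
\item[(Q1)] A nonzero quadratic form on $\Fq^n$ has at least $q^{n-2}$ and at most $(2q-1)q^{n-2}$ zeros. The upper bound is attained only by products of two nonproportional linear forms.
\item[(Q2)] If $q$ is odd and every value of a quadratic form is a square (possibly zero), then the form is the square of a linear form.
\end{enumerate}
For (Q2), diagonalize the form and recall that a nondegenerate binary form represents every element of $\Fq$.

\section{Minimum Distance of Two-Step Flag Codes}\label{sec:two}

In this section and the next, $0<a<b<m$ and $f$ is a form of type $(a,b)$ with $c_f\ne0$. We write $E:=E(f)$.

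Choose any flag $A\subset B$ with $f(A,B)\ne0$, and note that $E\cap A=\{0\}$. Choose a basis $e_1,\dots,e_b$ of $B$ such that $e_1,\dots,e_a$ span $A$ and $f[e_1,\dots,e_b]=1$. Put
$$
P:=e_1\wedge\dots\wedge e_a\quad\text{and}\quad P':=e_{a+1}\wedge\dots\wedge e_b .
$$
The form $g:=f(P,P\wedge\,\cdot\,)$ of type $(b-a)$ is nonzero. By Lemma \ref{lem:one}, the set $Z:=E(g)$ is a subspace, and
\begin{equation}\label{eq:Z}
A\subseteq Z\quad\text{and}\quad\dim Z/A\le m-b .
\end{equation}
A vector $x\notin A$ lies in $Z$ if and only if $f(A,B')=0$ for every $b$-dimensional subspace $B'$ containing $A$ and $x$. In particular, $B\cap Z=A$.

We shall count the points of $E$ in each coset of $A$.

\begin{lemma}\label{lem:secant}
A coset of $A$ that contains two distinct points of $E$ is contained in $Z$.
\end{lemma}

\begin{proof}
Let $x,x'\in E$ with $0\ne x-x'\in A$. Then $x\notin A$, because $E\cap A=\{0\}$. Let $B'$ be a $b$-dimensional subspace containing $A$ and $x$, and let $h$ be the restriction of $f(\,\cdot\,,B')$ to $\bigwedge^aB'$. Now $E(h)$ is a subspace of $B'$ containing $x$ and $x'$. So it contains the nonzero vector $x-x'$ of $A$, and therefore $f(A,B')=h(A)=0$. Hence $x\in Z$.
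\end{proof}

Next we write down some quadrics through $E$. For $\xi\in A^*$, let $\iota_\xi P\in\bigwedge^{a-1}A$ be the interior product, so that $u\wedge\iota_\xi P=\xi(u)P$ for all $u\in A$. Define a quadratic form on $V$ by
$$
Q_\xi(z):=f\big(z\wedge\iota_\xi P,\ z\wedge\iota_\xi P\wedge P'\big).
$$
If $\xi\ne0$ and $u_1,\dots,u_{a-1}$ is a basis of $\ker\xi$, then $Q_\xi(z)$ is a nonzero constant times $f[z,u_1,\dots,u_{a-1},e_{a+1},\dots,e_b]$. Thus every $Q_\xi$ vanishes on $E$.

\begin{lemma}\label{lem:T}
There is a linear map $T:V\to A$ such that $Tu=2u$ for $u\in A$ and
\begin{equation}\label{eq:T}
Q_\xi(z+u)=Q_\xi(z)+\xi(u)\,\xi(u+Tz)\quad\text{for all }z\in V,\ u\in A,\ \xi\in A^*.
\end{equation}
If $u\in A$ and all the $Q_\xi$ vanish at both $z$ and $z+u$, then $u=0$ or $u=-Tz$. In particular, each coset of $A$ contains at most two points of $E$.
\end{lemma}

\begin{proof}
The expression $f(z\wedge\iota_\xi P,\,P\wedge P')+f(P,\,z\wedge\iota_\xi P\wedge P')$ is bilinear in $\xi$ and $z$. So it equals $\xi(Tz)$ for a unique linear map $T:V\to A$. For $z\in A$ it equals $2\xi(z)$. To get \eqref{eq:T}, substitute $(z+u)\wedge\iota_\xi P=z\wedge\iota_\xi P+\xi(u)P$ and use $f(P,P\wedge P')=1$.

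If all $Q_\xi$ vanish at $z$ and $z+u$, then by \eqref{eq:T}, $A^*$ is the union of the annihilators of $u$ and of $u+Tz$. Hence one of these two vectors is zero.
\end{proof}

We can now prove the estimate that replaces the bound $\codim E(g)\ge\ell$ of Lemma \ref{lem:one}.

\begin{proposition}\label{prop:E}
We have
\begin{equation}\label{eq:E}
|E|\le q^{m-a}+q^{m-b}-q^{m-a-b}.
\end{equation}
If equality holds, then $\dim Z/A=m-b$ and every coset of $A$ meets $E$.
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{eq:claim}
|E\cap Z|\le(2-q^{-a})\,|Z/A|,
\end{equation}
and that equality forces every coset of $A$ in $Z$ to meet $E$. Granting this, Lemma \ref{lem:secant} gives
$$
|E|\le q^{m-a}-|Z/A|+|E\cap Z|\le q^{m-a}+(1-q^{-a})\,|Z/A| ,
$$
and both assertions follow from \eqref{eq:Z}.

Every coset contains at most two points of $E$. So the claim holds whenever $Z/A$ has a subspace $K$ of codimension at most $a$ such that each coset in $K$ contains at most one point of $E$. We shall either find such a $K$, or prove \eqref{eq:claim} with strict inequality.

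\medskip\noindent
\textbf{Case 1.} $q$ is even.

Here $T$ vanishes on $A$. By Lemma \ref{lem:T}, we may take $K=(Z\cap\ker T)/A$.

\medskip\noindent
\textbf{Case 2.} $q$ is odd.

Here $T/2$ is a projection onto $A$, so $Z=A\oplus Y$ with $Y:=Z\cap\ker T$. Let $\xi_1,\dots,\xi_a$ be a basis of $A^*$, and let $\Delta_i$ be the restriction of $-Q_{\xi_i}$ to $Y$. By \eqref{eq:T}, for $y\in Y$ and $u\in A$,
\begin{equation}\label{eq:sq}
y+u\in E\ \Longrightarrow\ \xi_i(u)^2=\Delta_i(y)\quad\text{for } i=1,\dots,a .
\end{equation}

\textbf{Subcase 2.1.} Every $\Delta_i$ takes only square values.

By (Q2), $\Delta_i=h_i^2$ for linear forms $h_i$ on $Y$. If all $h_i(y)$ vanish, then \eqref{eq:sq} forces $u=0$. So we may take for $K$ the image of $\bigcap_i\ker h_i$ in $Z/A$.

\smallskip
\textbf{Subcase 2.2.} Some $\Delta_i$ takes a nonsquare value $\varepsilon$.

Suppose first that $a=1$. The form $Q_{\xi_1}$ is nonzero on the line $A$, and it has no zero on some coset of $A$ in $Z$. So its restriction to $Z$ has no linear factor. By (Q1), this restriction has fewer than $(2-q^{-1})|Z/A|$ zeros, and \eqref{eq:claim} is strict.

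Now suppose that $a\ge2$. In suitable coordinates $(t,y')$ on $Y$ we have $\Delta_i=\varepsilon t^2+\Delta'(y')$. This is a nonsquare whenever $t\ne0$ and $\Delta'(y')=0$. By (Q1), that happens on a proportion at least $(1-q^{-1})q^{-2}$ of $Y$. The corresponding cosets miss $E$, by \eqref{eq:sq}. Since $q\ge3$, we obtain
$$
\frac{|E\cap Z|}{|Z/A|}\le2-2(1-q^{-1})q^{-2}<2-q^{-2}\le2-q^{-a}.
$$
This proves the claim in all cases.
\end{proof}

\begin{lemma}\label{lem:rho}
We have $\rho(f)\ge\pi_a\pi_b$. If equality holds, then equality holds in \eqref{eq:E}, and $\rho(f_x)=\pi_{a-1}\pi_{b-1}$ for every $x\notin E$.
\end{lemma}

\begin{proof}
For $x\notin E$ we have $\rho(f_x)\ge\pi_{a-1}\pi_{b-1}$. This follows from Lemma \ref{lem:one} if $a=1$, and by induction on $a$ otherwise. Inequality \eqref{eq:E} says that $q^{-m}|V\setminus E|\ge(1-q^{-a})(1-q^{-b})$. Both assertions now follow from \eqref{eq:rec}.
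\end{proof}

\begin{theorem}\label{thm:two}
For every prime power $q$ and all $0<a<b<m$,
$$
d\big(C(a,b;m)\big)=q^\delta\,\frac{\pi_{\min(b,\,m-a)}}{\pi_{b-a}},\quad\text{where}\quad\delta=a(m-a)+(b-a)(m-b).
$$
Every transversal product gives a codeword of this weight.
\end{theorem}

\begin{proof}
The statement is unchanged by duality, so assume that $a+b\le m$. By \eqref{eq:wt} and Lemma \ref{lem:rho}, every nonzero codeword has weight at least $q^\delta\pi_b/\pi_{b-a}$. On the other hand, there are subspaces $W,W'$ of codimensions $a,b$ with $W+W'=V$. For any such pair the map $V\to V/W\oplus V/W'$ is onto. So the images of a uniformly random vector in $V/W$ and in $V/W'$ are independent and uniform. Hence $\rho(g_W\otimes g_{W'})=\pi_a\pi_b$, and the bound is attained.
\end{proof}

For $(a,b)=(1,m-1)$ this is Rodier's formula \eqref{eq:rodier}.

\section{Transversal Products and Minimum Weight Codewords}

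We keep the notation of Section \ref{sec:three}. Our aim is to show that there are no minimum weight codewords other than those in Theorem \ref{thm:two}. The two subspaces $W$ and $W'$ will be recovered from $E$.

\begin{lemma}\label{lem:hyp}
If $a=1$ and equality holds in \eqref{eq:E}, then $E$ contains a hyperplane.
\end{lemma}

\begin{proof}
Any $e\notin E$ spans the smaller member of a flag at which $f$ is nonzero. So Proposition \ref{prop:E} shows that
\begin{equation}\label{eq:block}
(z+\langle e\rangle)\cap E\ne\emptyset\quad\text{for all } e\in V\setminus E\text{ and }z\in V .
\end{equation}
Let $\xi(e_1)=1$, and put $Q:=Q_\xi$ and $\tau:=\xi\circ T$. Then $Q(z+te_1)=Q(z)+t(t+\tau(z))$. By \eqref{eq:block}, $Q$ has a zero on every coset of $A$. It has two zeros on some coset, because $|E|>q^{m-1}$.

If $q$ is even, then $\tau$ is a nonzero linear form vanishing on $A$. The form $Q$ has one zero on each coset in $\ker\tau$ and two on each other coset, and so it has $(2q-1)q^{m-2}$ zeros. If $q$ is odd, then $-Q$ takes only square values on $\ker\tau$. So by (Q2) there is a nonzero linear form $h$ with $Q(y+te_1)=t^2-h(y)^2$ for $y\in\ker\tau$. In both cases, using (Q1) in the first, the zero set of $Q$ is a union of two hyperplanes $H,H'$. Thus $E\subseteq H\cup H'$.

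Choose $z\notin H\cup H'$. If $e\in H\cap H'$, then $z+\langle e\rangle$ misses $H\cup H'$, and so $e\in E$ by \eqref{eq:block}. Now suppose that there are $e\in H\setminus E$ and $e'\in H'\setminus E$. Then $e\notin H'$ and $e'\notin H$. So $e'+\langle e\rangle$ meets $H\cup H'$ only in $e'$, which contradicts \eqref{eq:block}. Hence $E$ contains $H$ or $H'$.
\end{proof}

\begin{lemma}\label{lem:union}
If $\rho(f)=\pi_a\pi_b$, then $E=W\cup W'$ for subspaces $W,W'$ of codimensions $a,b$ with $W+W'=V$.
\end{lemma}

\begin{proof}
Let $0\ne\xi\in A^*$. Contract $f$ successively with the vectors of a basis of $\ker\xi$, and call the result $h$. It is a form of type $(1,b-a+1)$. From the definitions,
$$
E\subseteq E(h),\qquad E(h)\cap A=\ker\xi,\qquad Q_\xi\text{ vanishes on }E(h).
$$
In particular $c_h\ne0$. Repeated use of Lemma \ref{lem:rho} shows that equality holds in \eqref{eq:E} for $h$. So by Lemma \ref{lem:hyp}, $E(h)$ contains a hyperplane $H_\xi$.

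Take $e\in A\setminus\ker\xi$, and apply Lemma \ref{lem:secant} to $h$ with $\langle e\rangle$ in place of $A$. The form $h(e,e\wedge\,\cdot\,)$ is a nonzero multiple of $g$, so the subspace $Z$ is the same for $h$ as for $f$. Hence for $z\notin Z$, the coset $z+\langle e\rangle$ contains at most one point of $E(h)$. It contains a point of $H_\xi$, because $e\notin H_\xi$. It follows that $E\setminus Z\subseteq H_\xi$.

Let $W$ be the intersection of all the $H_\xi$. Then $W\cap A=0$, every $Q_\xi$ vanishes on $W$, and $E\setminus Z\subseteq W$. By Lemma \ref{lem:rho} and Proposition \ref{prop:E}, every coset of $A$ meets $E$. So $A+W$ contains $V\setminus Z$, and therefore $V=A\oplus W$.

Now let $z\in E\cap Z$, and write $z=w+u$ with $w\in W\cap Z$ and $u\in A$. By Lemma \ref{lem:T}, $z=w$ or $z=w-Tw$. Thus
$$
E\subseteq W\cup W',\quad\text{where}\quad W':=(1-T)(W\cap Z).
$$
Since $T^2=2T$, the map $1-T$ is an involution. Hence $\dim W'=\dim Z/A=m-b$. Consequently,
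$$
|W\cup W'|=q^{m-a}+q^{m-b}-|W\cap W'|\le q^{m-a}+q^{m-b}-q^{m-a-b}=|E| .
$$
So $E=W\cup W'$ and $\dim(W\cap W')=m-a-b$, which means that $W+W'=V$.
\end{proof}

\begin{theorem}\label{thm:class}
For every $q$ and all $0<a<b<m$, a codeword of $C(a,b;m)$ has minimum weight if and only if it is given by a transversal product.
\end{theorem}

\begin{proof}
One implication is contained in Theorem \ref{thm:two}. For the other, assume by duality that $a+b\le m$, and let $c_f$ have minimum weight. Then $\rho(f)=\pi_a\pi_b$, so $E=W\cup W'$ as in Lemma \ref{lem:union}.

Let $(A,B)$ now be any flag with $f(A,B)\ne0$, and let $Z$ be the associated subspace. Since $A\cap E=\{0\}$, we have $V=A\oplus W$ and $A\cap W'=0$. If $w'\in W'\setminus W$, then the coset $w'+A$ contains $w'$ and also a point of $W$. So $w'\in Z$ by Lemma \ref{lem:secant}. These vectors span $W'$, because $W'\not\subseteq W$. Hence $W'\subseteq Z$. As $B\cap Z=A$, we get $B\cap W'=0$.

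Thus the support of $c_f$ lies in that of the minimum weight codeword $c$ given by $g_W\otimes g_{W'}$. For a suitable scalar $\lambda\ne0$, the codeword $c_f-\lambda c$ has smaller weight than $c$, and so it is zero.
\end{proof}

\section{Flags with Any Number of Steps}

We return to an arbitrary type $\alpha=(a_1,\dots,a_r)$ with $r\ge2$. In this section and the next, implied constants depend only on $m$, and ``$q$ is large'' means that $q$ exceeds a bound depending only on $m$. We first treat products of one-step forms, again by successive contractions.

\begin{lemma}\label{lem:pf}
Let $g$ be a nonzero form of type $(\ell)$ that is not decomposable. Then $\ell\ge2$, and for uniformly random $x_3,\dots,x_\ell\in V$, the alternating bilinear form $g[\,\cdot\,,\cdot\,,x_3,\dots,x_\ell]$ has rank at least $4$ with probability $1-O(q^{-1})$.
\end{lemma}

\begin{proof}
Choose $e_1,\dots,e_\ell$ with $g[e_1,\dots,e_\ell]\ne0$. Let $W$ consist of the vectors $w$ such that replacing any one $e_i$ by $w$ makes this value zero. Then $V=\langle e_1,\dots,e_\ell\rangle\oplus W$, and $W\not\subseteq E(g)$ by Lemma \ref{lem:one}. So there is a least $k\ge1$ such that, after renumbering the $e_i$,
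$$
g[w_1,\dots,w_k,e_{k+1},\dots,e_\ell]\ne0\quad\text{for some }w_1,\dots,w_k\in W .
$$
The definition of $W$ gives $k\ge2$. Put $\omega:=g[\,\cdot\,,\cdot\,,e_3+w_3,\dots,e_k+w_k,e_{k+1},\dots,e_\ell]$. By the minimality of $k$, we have $\omega(e_1,e_2)\ne0$, $\omega(w_1,w_2)\ne0$, and $\omega(e_i,w_j)=0$ for $i,j\in\{1,2\}$. Hence the Gram determinant of $g[\,\cdot\,,\cdot\,,x_3,\dots,x_\ell]$ on $e_1,e_2,w_1,w_2$ is a nonzero polynomial in $x_3,\dots,x_\ell$. Its degree is at most $4\ell$, so it vanishes with probability at most $4\ell/q$.
\end{proof}

\begin{lemma}\label{lem:prod}
Let $f=g_1\otimes\dots\otimes g_r$, where $g_j$ is a nonzero form of type $(a_j)$. Let $r'$ be the number of $j$ with $a_j\ge2$, and define $\theta$ by $\rho(f)=(1-q^{-1})^r(1-\theta q^{-2})$.
\begin{enumerate}
\item[(i)] We always have $\theta\le r'+O(q^{-1})$.
\item[(ii)] If some $g_j$ is not decomposable, then $\theta\le r'-1+O(q^{-1})$.
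\item[(iii)] If $g_j=g_{W_j}$ for all $j$, and $W_j\not\subseteq W_{j-1}$ for all $j\ge2$, then $\theta=r'+O(q^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $q$ is large. Choose $x_1,x_2,\dots$ in $V$ independently and uniformly. Let $\Omega_i$ be the event that, for every $j$, the contraction of $g_j$ with $x_1,\dots,x_{\min(i,a_j)}$ is nonzero. Then $\rho(f)=\Pr(\Omega_{a_r})$.

Suppose $\Omega_i$ holds. For $a_j>i$, let $E_{j,i}$ be the subspace that Lemma \ref{lem:one} attaches to this contraction of $g_j$. Its codimension is at least $a_j-i$. The event $\Omega_{i+1}$ holds exactly when $x_{i+1}$ avoids all the $E_{j,i}$. In particular, $\Pr(\Omega_i)=1-O(q^{-1})$ for all $i$.

Subspaces of codimension at least $3$ are hit with probability $O(q^{-3})$. For each $i$, at most one $j$ has $a_j=i+1$, and then $E_{j,i}$ is a hyperplane. Likewise, at most one $j$ has $a_j=i+2$. For that $j$, let $\theta_j$ be the probability, given $\Omega_i$, that $E_{j,i}$ has codimension $2$ and does not lie in the hyperplane just mentioned (if there is one). Then
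$$
\Pr(\Omega_{i+1}\mid\Omega_i)=1-\sum_{j:\,a_j=i+1}q^{-1}-\sum_{j:\,a_j=i+2}\theta_jq^{-2}+O(q^{-3}).
$$
Multiplying over $i$, we find $\theta=\sum_{j:\,a_j\ge2}\theta_j+O(q^{-1})$. This proves (i). If $g_j$ is not decomposable, then $\theta_j=O(q^{-1})$ by Lemma \ref{lem:pf}, which proves (ii).

In case (iii), let $i=a_j-2$. Then $E_{j,i}=W_j+\langle x_1,\dots,x_i\rangle$ has codimension $2$. If $a_{j-1}=i+1$, choose $w\in W_j\setminus W_{j-1}$. The inclusion $E_{j,i}\subseteq E_{j-1,i}$ implies $g_{j-1}[w,x_1,\dots,x_i]=0$, and this has probability $1-\pi_i=O(q^{-1})$. So every $\theta_j$ is $1-O(q^{-1})$.
\end{proof}

To pass from products to arbitrary codewords we use two classical results. Let $X$ be the variety of flags of type $\alpha$ over an algebraic closure $\overline{\mathbb F}_q$. It is smooth and projective. Its Picard group is freely generated by the pullbacks $\mathcal L_1,\dots,\mathcal L_r$ of the Pl\"ucker line bundles, the effective classes are the nonnegative combinations of these, and $H^0(X,\mathcal L_j)=(\bigwedge^{a_j}V)^*\otimes\overline{\mathbb F}_q$; see \cite[Part II, Ch.~2 and 4]{J}. Secondly, by Lang and Weil \cite{LW}, a geometrically irreducible $n$-dimensional projective variety over $\Fq$ has $q^n+O(q^{n-1/2})$ rational points, with a constant depending only on $n$, the degree, and the dimension of the ambient space.

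\begin{theorem}\label{thm:general}
If $q$ is large, then every minimum weight codeword of $C(\alpha;m)$ is given by a product $g_{W_1}\otimes\dots\otimes g_{W_r}$ of decomposable forms. Moreover, if $\kappa$ is the number of $j\ge2$ with $a_j=a_{j-1}+1$, then
$$
d\big(C(\alpha;m)\big)=q^\delta-\kappa\,q^{\delta-2}+O(q^{\delta-3}).
$$
\end{theorem}

\begin{proof}
Exactly $r'-\kappa$ of the differences $a_j-a_{j-1}$ are at least $2$. So the denominator in \eqref{eq:wt} is $(1-q^{-1})^r\big(1-(r'-\kappa)q^{-2}+O(q^{-3})\big)$. Products as in Lemma \ref{lem:prod}(iii) exist, since $0<a_j<m$, and they have weight $q^\delta-\kappa q^{\delta-2}+O(q^{\delta-3})$.

Let $c_f$ have minimum weight. The divisor of $f$ on $X$ has class $\mathcal L_1+\dots+\mathcal L_r$. Hence its irreducible components $D_1,\dots,D_k$ have multiplicity one, and their classes are the sums of the $\mathcal L_j$ over the blocks of a partition of $\{1,\dots,r\}$. The Frobenius map permutes the $D_i$ and fixes every class. So each $D_i$ is defined over $\Fq$. Its degree is at most that of $X$, which is bounded in terms of $m$. By \eqref{eq:length}, $n_\alpha=q^\delta+rq^{\delta-1}+O(q^{\delta-2})$. The Lang--Weil estimate now gives
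$$
\wt(c_f)\ge q^\delta+(r-k)q^{\delta-1}-O(q^{\delta-3/2}).
$$
For large $q$ this forces $k=r$. After renumbering, $D_j$ is then a Frobenius-stable member of the linear system of $\mathcal L_j$, and so it is the divisor of a form $g_j$ of type $(a_j)$ over $\Fq$. The sections $f$ and $g_1\otimes\dots\otimes g_r$ have the same divisor, so they are proportional on $X$. Both assertions now follow from Lemma \ref{lem:prod}.
\end{proof}

\section{Three-Step Case}

Let $\alpha=(a,b,c)$. In view of Theorem \ref{thm:general}, it remains to minimize the weight of $g_{W_1}\otimes g_{W_2}\otimes g_{W_3}$. Put $\mu_k:=(-1)^kq^{k(k-1)/2}$; this is the value of the M\"obius function on an interval of length $k$ in a lattice of subspaces. For $k\le n$ and $0\le s<\min(n,n')$, define
$$
\gamma_k(n):=\frac{(-1)^k}{\prod_{i=0}^{k-1}(q^{n-i}-1)}\quad\text{and}\quad G(s;n,n'):=\sum_{k=0}^s\mu_k\qb{s}{k}\gamma_k(n)\gamma_k(n').
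$$
The terms of this sum alternate in sign. The absolute value of the ratio of term $k+1$ to term $k$ is
$$
\frac{q^k\,(q^{s-k}-1)}{(q^{k+1}-1)(q^{n-k}-1)(q^{n'-k}-1)},
$$
which is less than $1$ and is $O(q^{-1})$. Hence $0<G(s;n,n')\le1=G(0;n,n')$, and
\begin{equation}\label{eq:G}
G(s;n,n')=1-q^{s-1-n-n'}\big(1+O(q^{-1})\big)\quad\text{for } s\ge1 .
\end{equation}

Fix a nontrivial additive character $\psi$ of $\Fq$. We regard a bilinear form on $R\times S$ as a linear form on $R\otimes S$. The next lemma is due to Delsarte \cite{De}, and we recall the short proof.

\begin{lemma}\label{lem:del}
Let $R$ and $S$ be vector spaces over $\Fq$ of dimensions $u$ and $v$.
\begin{enumerate}
\item[(i)] If $D$ is a bilinear form of rank $s$ on $R\times S$, then
$$
\sum_{M\in R\otimes S,\ \rank M=k}\psi(D(M))=\sum_{i=0}^kq^{vi}\qb{u-s}{i}\qb{u-i}{k-i}\mu_{k-i}.
$$
\item[(ii)] If $M\in R\otimes S$ has rank $k$, then the average of $\psi(D(M))$ over all bilinear forms $D$ of rank $\min(u,v)$ is $\gamma_k(\max(u,v))$.
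\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $R_M$ be the smallest subspace of $R$ with $M\in R_M\otimes S$. Its dimension is $\rank M$. If $\dim R'=i$, then the sum of $\psi(D(M))$ over all $M$ with $R_M\subseteq R'$ is $q^{vi}$ when $D(R',S)=0$, and is $0$ otherwise. Now apply M\"obius inversion, and sum over all $k$-dimensional choices of $R_M$.

(ii) We may assume that $u\le v$. The restriction of $D$ to $R_M\times S$ is uniformly distributed over the $\prod_{i<k}(q^v-q^i)$ forms of rank $k$. By (i), with the roles of $D$ and $M$ exchanged, the sum of $\psi(D(M))$ over these forms is $\mu_k$. The quotient is $\gamma_k(v)$.
\end{proof}

Let $W_1,W_2,W_3$ have codimensions $a,b,c$. For $i=1,3$, let $R_i\subseteq W_2^*$ be the annihilator of $W_i\cap W_2$, and let $S_i:=(W_i+W_2)/W_2$. Put $n_1:=\dim S_1$ and $n_3:=\dim R_3$. Then
\begin{equation}\label{eq:dims}
\begin{aligned}
\dim R_1&=n_1-(b-a), &\qquad n_1&\le N_1:=\min(b,m-a),\\
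\dim S_3&=n_3-(c-b), &\qquad n_3&\le N_3:=\min(c,m-b).
\end{aligned}
\end{equation}
Also put $R:=R_1\cap R_3$, $S:=S_1\cap S_3$, and $t:=\min(\dim R,\dim S)$. By \eqref{eq:dims}, $t<\min(n_1,n_3)$.

Each projection $\Pi$ of $V$ onto $W_2$ defines bilinear forms $X_i$ on $R_i\times S_i$, for $i=1,3$, by
$$
X_i(\varphi,\,w+W_2):=\varphi(\Pi w)\quad\text{for }\varphi\in R_i\text{ and }w\in W_i .
$$
The projections form an affine space over the space of bilinear forms on $W_2^*\times V/W_2$. Adding such a form to $\Pi$ adds its restrictions to $X_1$ and $X_3$. Hence the form $D:=X_1-X_3$ on $R\times S$ does not depend on $\Pi$.

\begin{lemma}\label{lem:three}
For $f=g_{W_1}\otimes g_{W_2}\otimes g_{W_3}$ we have
$$
\wt(c_f)\ge q^\delta\,\frac{\pi_{n_1}\pi_{n_3}}{\pi_{b-a}\pi_{c-b}}\,G(t;n_1,n_3),
$$
with equality if $D$ has rank $t$.
\end{lemma}

\begin{proof}
We must count flags $A\subset B\subset C$ whose members are complements of $W_1,W_2,W_3$, respectively. There are $q^{b(m-b)}$ choices of $B=\ker\Pi$. Given $B$, there are $q^{a(b-a)}$ choices of $A$ if $B+W_1=V$, and none otherwise. There are $q^{(c-b)(m-c)}$ choices of $C$ if $B\cap W_3=0$, and none otherwise. The first condition says that $\Pi(W_1)=W_2$, that is, $\rank X_1=\dim R_1$. The second says that $\Pi$ is injective on $W_3$, that is, $\rank X_3=\dim S_3$. The three exponents add up to $\delta$. So $\wt(c_f)=q^\delta p$, where $p$ is the probability that $X_1$ and $X_3$ both have full rank for a uniformly random $\Pi$.

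Choose a basis of $W_2^*$ containing bases of $R$, $R_1$ and $R_3$, and a basis of $V/W_2$ containing bases of $S$, $S_1$ and $S_3$. Up to additive constants, $X_1$ and $X_3$ are then two submatrices of a uniformly random matrix, and they overlap in the block $R\times S$. So $(X_1,X_3)$ is uniformly distributed over the pairs with $X_1-X_3=D$ on $R\times S$. Unconstrained random forms $X_1$ and $X_3$ have full rank with probabilities $\pi_{n_1}/\pi_{b-a}$ and $\pi_{n_3}/\pi_{c-b}$. Expressing the constraint by characters and using Lemma \ref{lem:del}(ii), we obtain
$$
p=\frac{\pi_{n_1}\pi_{n_3}}{\pi_{b-a}\pi_{c-b}}\sum_{M\in R\otimes S}\psi(D(M))\,\gamma_{\rank M}(n_1)\,\gamma_{\rank M}(n_3).
$$
Let $v:=\max(\dim R,\dim S)$ and $s:=\rank D$. Apply Lemma \ref{lem:del}(i) with $u=t$, and note that $\gamma_k(n)=\gamma_i(n)\gamma_{k-i}(n-i)$. The last sum becomes
$$
\sum_{i=0}^{t-s}q^{vi}\qb{t-s}{i}\gamma_i(n_1)\gamma_i(n_3)\,G(t-i;\,n_1-i,\,n_3-i).
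$$
All its terms are positive. The term with $i=0$ is $G(t;n_1,n_3)$, and it is the only term when $s=t$.
\end{proof}

\begin{theorem}\label{thm:three}
Let $0<a<b<c<m$, and put $N_1=\min(b,m-a)$, $N_3=\min(c,m-b)$ and $s=\min(a,m-c)$. If $q$ is large, then
$$
d\big(C(a,b,c;m)\big)=q^\delta\,\frac{\pi_{N_1}\pi_{N_3}}{\pi_{b-a}\pi_{c-b}}\sum_{k=0}^{s}\qb{s}{k}\frac{(-1)^kq^{k(k-1)/2}}{\prod_{i=0}^{k-1}(q^{N_1-i}-1)(q^{N_3-i}-1)} .
$$
\end{theorem}

\begin{proof}
The sum is $G(s;N_1,N_3)$. By Theorem \ref{thm:general} and Lemma \ref{lem:three}, the lower bound will follow once we show that for all $W_1,W_2,W_3$,
\begin{equation}\label{eq:opt}
\pi_{n_1}\pi_{n_3}\,G(t;n_1,n_3)\ge\pi_{N_1}\pi_{N_3}\,G(s;N_1,N_3).
\end{equation}
Suppose $n_1<N_1$. Then $\pi_{n_1}\ge(1+q^{-n_1-1})\pi_{N_1}$ and $\pi_{n_3}\ge\pi_{N_3}$. Since $t<n_3$, \eqref{eq:G} gives $G(t;n_1,n_3)\ge1-O(q^{-n_1-2})$. So for large $q$ the left side of \eqref{eq:opt} exceeds $\pi_{N_1}\pi_{N_3}$, which is enough. The case $n_3<N_3$ is symmetric. Finally, suppose $n_1=N_1$ and $n_3=N_3$. By \eqref{eq:dims}, $\dim R_1=\min(a,m-b)$ and $\dim S_3=\min(b,m-c)$. The smaller of these is $s$, so $t\le s$. Now \eqref{eq:opt} follows from \eqref{eq:G}.

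To see that the bound is attained, fix $W_2$ and a complement $B_0$, which we identify with $V/W_2$. Choose $R_1\subseteq R_3\subseteq W_2^*$ of dimensions $\min(a,m-b)$ and $N_3$. Choose $S_3\subseteq S_1\subseteq B_0$ of dimensions $\min(b,m-c)$ and $N_1$. Let $\eta:S_3\to W_2$ be a linear map such that the form $(\varphi,y)\mapsto\varphi(\eta y)$ on $R_1\times S_3$ has rank $s$. With annihilators taken in $W_2$, put
$$
W_1:=S_1\oplus R_1^\perp\quad\text{and}\quad W_3:=\{y+\eta y:y\in S_3\}\oplus R_3^\perp .
$$
These subspaces have codimensions $a$ and $c$, and they give back the chosen $R_i$ and $S_i$. So $n_1=N_1$, $n_3=N_3$ and $t=s$. Taking $\ker\Pi=B_0$ shows that $D$ has rank $s$. Thus equality holds in Lemma \ref{lem:three} and in \eqref{eq:opt}.
\end{proof}

\begin{remark}
For complete flags in $\Fq^4$, Theorem \ref{thm:three} gives $d=q^6-2q^4$. This fails for $q=2$. Indeed, a binary codeword has even weight on any three complete flags that differ in only one member. The functions with this property form the top homology of the Tits building with coefficients in $\mathbb F_2$. This is the Steinberg module of $\mathrm{GL}_4(\mathbb F_2)$, which is irreducible (see \cite{Hu}). The code is a nonzero submodule, and so it is the whole module. In particular, it contains the indicator function of the $24$ flags spanned by a fixed basis, whereas $2^6-2\cdot2^4=32$. We do not know whether Theorem \ref{thm:three} holds for all $q\ge3$.
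\end{remark}

\section{Enumeration and Generation}

We end by returning to two-step flags over an arbitrary finite field. By duality, the case $a+b>m$ of the next theorem is obtained on replacing $(a,b)$ with $(m-b,m-a)$.

\begin{theorem}
If $0<a<b$ and $a+b\le m$, then the number of minimum weight codewords of $C(a,b;m)$ is
$$
(q-1)\,q^{ab}\qb{m}{a}\qb{m-a}{b}.
$$
\end{theorem}

\begin{proof}
Let $f=g_W\otimes g_{W'}$ be a transversal product. Then $E(f)$ contains $W\cup W'$, and equals it by Proposition \ref{prop:E}. So $W$ and $W'$ are the two maximal subspaces contained in $E(f)$, and they have different dimensions. Hence the codeword $c_f$ determines the pair $(W,W')$. By Theorem \ref{thm:class}, the required number is $q-1$ times the number of such pairs. Passing to annihilators, we must count pairs of subspaces $U,U'$ of $V^*$ of dimensions $a,b$ with $U\cap U'=0$. There are $\qb{m}{a}$ choices of $U$, and then $q^{ab}\qb{m-a}{b}$ choices of $U'$.
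\end{proof}

Ghorpade and Singh \cite{GS} showed that a Schubert code need not be generated by its minimum weight codewords. In this respect two-step flag codes behave like Grassmann codes.

\begin{theorem}
For every $q$ and all $0<a<b<m$, the code $C(a,b;m)$ is generated by its minimum weight codewords.
\end{theorem}

\begin{proof}
Assume by duality that $a+b\le m$. The forms of type $(a,b)$ are spanned by the nonzero products
$$
f=(u_1\wedge\dots\wedge u_a)\otimes(v_1\wedge\dots\wedge v_b),\quad\text{where } u_i,v_j\in V^* .
$$
Let $U$ and $U'$ be the spans of the $u_i$ and of the $v_j$. We show by induction on $k:=\dim(U\cap U')$ that $f$ is a linear combination of transversal products. If $k=0$, then $f$ is itself one. If $k>0$, we may assume that $v_1\in U$. Since $\dim(U+U')=a+b-k<m$, there is some $v\in V^*$ outside $U+U'$. Then $f$ is the difference of the two products obtained by replacing $v_1$ with $v_1+v$ and with $v$. In each of these, the $a+b$ linear forms span $U+U'+\langle v\rangle$, so $k$ has dropped by one. The result now follows from Theorem \ref{thm:two}.
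\end{proof}

\end{document}
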